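\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newenvironment{statement}[1]
 {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}
\title[Local limits of sequences modulo one]{Local limits, gap laws and pair
correlations of infinite sequences modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the point processes, gap distributions and pair correlation
functions that arise as limits from the initial segments of a single sequence
modulo one. A stationary point process arises exactly when it has intensity at
most one and stochastically contains its dilations by factors greater than one.
The gap distributions are the mixtures, of mean at most one, of the point mass
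at zero and an explicit two-parameter family. In particular, there is a
uniformly distributed sequence with GUE statistics of all orders.
\end{abstract}
\maketitle

\section*{\S0 Short introduction}

The fine-scale theory of uniform distribution studies the first $N$ terms of a
sequence $x_1,x_2,\dots$ in $\T=\R/\Z$ at the scale $1/N$. Three statistics are
in common use (see \cite{Mar}):
\begin{itemize}
\item the \emph{local process}
$\xi_N:=\sum_{n\le N}\sum_{k\in\Z}\delta_{N(x_n+k-U)}$, where $U$ is uniform on
$[0,1)$;
\item the \emph{gap distribution} $\mu_N:=\frac1N\sum_{i\le N}\delta_{Ng_i}$,
where $g_1,\dots,g_N\ge0$ are the lengths of the arcs into which
$x_1,\dots,x_N$ cut $\T$;
\item the \emph{pair correlation}
$f_N(s):=\frac1N\#\{i\ne j\le N:\ \|x_i-x_j\|\le s/N\}$.
\end{itemize}
When they exist, we call the limit in law of $\xi_N$ the \emph{local limit} of
the sequence, the weak limit of $\mu_N$ its \emph{gap law}, and the finite
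pointwise limit of $f_N$ on $(0,\infty)$ its \emph{pair correlation function}.
All these limits are taken along the full sequence $N\to\infty$.

We consider the inverse problem: which limits are possible? For pair
correlations the question is posed by Fiedler and Wei\ss\ \cite{FW}, who give a
partial answer for sequences with boundedly many gap lengths.

The difficulty is that a point, once placed, stays for all later $N$. De Bruijn
and Erd\H os \cite{BE} showed that this is a real restriction: the ratio of the
largest gap to the smallest always has upper limit at least $2$. Our main result
describes the restriction completely.

Let $D_c$ denote dilation of the line by $c$. For point processes write
$\xi\preceq\xi'$ if they can be coupled so that $\xi\le\xi'$ a.s.\ as counting
measures. Call a stationary point process $\xi$ on $\R$ \emph{self-nested} if
\[
D_c\xi\preceq\xi\qquad\text{for all }c\ge1 .
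\]

\begin{statement}{Theorem 2}
A point process is the local limit of a sequence in $\T$ if and only if it is
self-nested and has intensity at most $1$. The sequence can then be chosen
uniformly distributed.
\end{statement}

The sequences come from a general construction (Theorem 1), which also controls
unbounded statistics. With it we obtain an explicit formula for all gap laws
(Theorem 3) and a necessary and sufficient condition for pair correlation
functions (Theorem 4). These are stated in \S1.

\subsection*{Remarks}
1) The construction cuts the circle into arcs, each carrying a periodic block
that has the right statistics for a long but finite time. Blocks are replaced on
one short arc at a time. The device of changing only a small proportion of the
blocks at each stage, so that a limit law holds along the full sequence, is used
by Aaronson and Weiss \cite{AW} for sums of positive stationary processes.

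2) Unlike Theorem 3, Theorem 4 does not give a closed formula. Even for a single
point process, with no nesting, the known general criteria for realizing a pair
correlation are not explicit; see \cite{KLS}. We do obtain explicit answers near
the origin and near the Poisson case.

\section*{\S1 Longer introduction}

\subsection*{Point processes}
A \emph{configuration} is a locally finite counting measure on $\R$; multiple
points are allowed. Configurations carry the vague topology, and a point process
is a random configuration. If $\gamma$ is a periodic configuration, $\gamma^*$
denotes its translate by a uniformly distributed point of a period. This is a
stationary point process. Finite configurations on $\T$ are identified with
$1$-periodic ones. Thus
\[
\xi_N=D_NX_N^*,\qquad\text{where } X_N:=\delta_{x_1}+\dots+\delta_{x_N}.
\]
For stationary $\xi$ put $\|\xi\|_p:=(\E\,\xi([0,1))^p)^{1/p}$, so that
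$\|\xi\|_1$ is the intensity.

We use the following standard facts (see \cite{Kal}). Stationary processes of
bounded intensity form a tight family. Convergence in law is equivalent to
convergence of $\E e^{-\int\psi\,d\xi}$ for all $0\le\psi\in C_c(\R)$. If
stationary processes $\zeta_j$ converge in law to $\zeta$, then $\zeta$ is
stationary, $\|\zeta\|_1\le\liminf\|\zeta_j\|_1$, and
$\Pp(\zeta_j[0,s]>0)\to\Pp(\zeta[0,s]>0)$ for every $s>0$.

The relation $\preceq$ passes to limits in law, because the couplings are tight
and the set $\{(\gamma,\gamma'):\gamma\le\gamma'\}$ is closed. So the class of
self-nested processes is closed under limits in law. It is clearly also closed
under dilations, finite mixtures and independent sums, and it contains the
stationary Poisson processes.

\subsection*{The main construction}
A \emph{test function of order $p$} is a function of the form
\[
F(\gamma)=\sideset{}{^{\ne}}\sum_{y_1,\dots,y_p\in\gamma}\psi(y_1,\dots,y_p),
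\qquad 0\le\psi\in C_c(\R^p).
\]
The sum is over ordered $p$-tuples of different points, where the copies of a
multiple point count as different. We also count
$F(\gamma)=e^{-\int\psi\,d\gamma}$, with $0\le\psi\in C_c(\R)$, as a test
function of order $1$. Every test function is monotone in $\gamma$.

\begin{statement}{Theorem 1}
Let $\zeta_1,\zeta_2,\dots$ be self-nested processes of intensity $1$, and let
$\F$ be a nonempty set of test functions. Suppose that for each $F\in\F$, of
order $p$ say,
\[
\sup_j\|\zeta_j\|_p<\infty\quad\text{and}\quad
\ell(F):=\lim_{j\to\infty}\E F(\zeta_j)\ \text{ exists}.
\]
Then there is a uniformly distributed sequence in $\T$ with
$\E F(\xi_N)\to\ell(F)$ for all $F\in\F$.
\end{statement}

\subsection*{Gap laws}
For $a,b>0$ let $\mu_{a,b}$ be the probability measure
\[
\mu_{a,b}(dx):=\frac{a\,1_{(a,a+b)}(x)+b\,1_{(b,a+b)}(x)}{x^2}\,dx .
\]
Its mean is $h(a,b):=a\log\frac{a+b}a+b\log\frac{a+b}b$.

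\begin{statement}{Theorem 3}
A probability measure $\mu$ on $[0,\infty)$ is the gap law of a sequence in $\T$
if and only if its mean is at most $1$ and
\begin{equation}\label{mix}
\mu=(1-|\pi|)\,\delta_0+\int\mu_{a,b}\,\pi(da,db)
\end{equation}
for some measure $\pi$ on $(0,\infty)^2$ of total mass $|\pi|\le1$.
\end{statement}

In particular, every gap law is absolutely continuous on $(0,\infty)$. The
measure $\mu_{a,b}$ belongs to Kakutani's procedure \cite{Kak}, which repeatedly
divides the longest gap in the ratio $a:b$. See \cite{SS} for length statistics
of such schemes.

\subsection*{Examples}
Earlier work has mostly found the limits of particular sequences; \cite{Mar} and
\cite{LS} are surveys.

1) Independent uniform points, and almost all dilates of a lacunary integer
sequence \cite{RZ}, have exponential gap law. This is \eqref{mix} with
$\pi=e^{-a-b}\,da\,db$.

2) Dividing the longest gap at a uniform random point gives the uniform law on
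$[0,2]$ \cite{Pyk}. Here $\pi$ is the uniform probability on the segment
$a+b=2$. Other random splitting rules are treated in \cite{MP}.

3) The sequence $\sqrt n$ has a non-exponential gap law, found by Elkies and
McMullen \cite{EM}. By Theorem 3 it too has the form \eqref{mix}.

\subsection*{Pair correlations}
The \emph{pair correlation measure} of a stationary process $\xi$ is the
symmetric measure
\[
R_\xi(B):=\E\sideset{}{^{\ne}}\sum_{x,y\in\xi}1_{[0,1)}(x)\,1_B(y-x).
\]
By stationarity, $1_{[0,1)}$ may be replaced by any nonnegative function of
integral $1$, and
\begin{equation}\label{second}
\|\xi\|_2^2=\|\xi\|_1+\int(1-|s|)_+\,R_\xi(ds).
\end{equation}
Write $R_N:=R_{\xi_N}$. Then $f_N(s)=R_N[-s,s]$ for $s<N/2$.

Nesting already forces a pair correlation function to be regular.

\begin{statement}{Regularity proposition}
Suppose that $R_N$ converges vaguely to a locally finite measure $R$. Then $R$
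has a density $g$ on $(0,\infty)$ for which $s^2g(s)$ is nondecreasing.
\end{statement}

\begin{proof}
Let $0\le\varphi\in C_c(\R)$, $c>1$ and $N'=\lfloor N/c\rfloor$. Since
$X_{N'}\le X_N$,
\[
N\int\varphi(s)\,R_N(ds)\ \ge\ N'\int\varphi(sN/N')\,R_{N'}(ds).
\]
Hence $\int\varphi\,dR\ge c^{-1}\int\varphi(cs)\,R(ds)$. Let $m$ be the image of
$s\,R(ds)|_{(0,\infty)}$ under $\log$. Taking $\varphi(s)=s\chi(\log s)$ for
$s>0$, and $\varphi=0$ elsewhere, gives
\[
\int\chi(u)\,m(du)\ge\int\chi(u+\log c)\,m(du)
\qquad(0\le\chi\in C_c^\infty(\R)).
\]
So the distributional derivative of $m$ is nonnegative, and $m$ has a
nondecreasing density. Its value at $\log s$ is $s^2g(s)$.
\end{proof}

As $R$ has no atom outside $0$, it follows that a sequence has pair correlation
function $f$ if and only if $R_N$ converges vaguely to a locally finite $R$ with
$R[-s,s]=f(s)$ for all $s>0$.

\begin{statement}{Theorem 4}
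A function $f:(0,\infty)\to[0,\infty)$ is the pair correlation function of a
sequence in $\T$ if and only if $f(s)=R[-s,s]$, where $R$ is a vague limit of
locally finite pair correlation measures of self-nested processes of intensity
$1$.
\end{statement}

We deduce three things in \S6.
\begin{itemize}
\item Some sequence has the sine kernel correlations of all orders.
\item If $f(0+)=0$, the regularity proposition gives the only constraint on $f$
near the origin.
\item Every perturbation of the Poisson case $f(s)=2s$ that is small in an
explicit norm occurs.
\end{itemize}

\subsection*{Plan of the paper}
\S2 builds periodic blocks that imitate a self-nested process for a finite time,
and \S3 assembles them to prove Theorem 1. Theorems 2 and 4 are proved in \S4,
and Theorem 3 in \S5. The new examples are in \S6.

\section*{\S2 Periodic blocks}

\begin{statement}{Perturbation lemma}
Let $F$ be a test function of order $p$. There are a constant $C_F$ and a
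function $w_F$, with $w_F(c)\to0$ as $c\to1$, such that for all stationary
processes $\xi,\eta$ on a common probability space with
$\|\xi\|_p,\|\eta\|_p<\infty$,
\begin{align*}
|\E F(\xi+\eta)-\E F(\xi)|&\le C_F\|\eta\|_p\,(\|\xi\|_p+\|\eta\|_p)^{p-1},
\tag{a}\\
|\E F(D_c\xi)-\E F(\xi)|&\le w_F(c)\,\|\xi\|_p^p\qquad(\tfrac12\le c\le2),
\tag{b}\\
\|D_c\xi\|_p^p&\le\|\xi\|_p^p/\lfloor c\rfloor\qquad\quad(c\ge1).\tag{c}
\end{align*}
\end{statement}

\begin{proof}
Let $\psi$ be supported in $(-L,L)^p$, with $L$ an integer. Put
$k=\xi[-2L,2L)$ and $l=\eta[-2L,2L)$. For both kinds of test function,
\begin{align*}
|F(\xi+\eta)-F(\xi)|&\le\|\psi\|_\infty\big((k+l)^p-k^p\big)
 \le p\|\psi\|_\infty\,l\,(k+l)^{p-1},\\
|F(D_c\xi)-F(\xi)|&\le\|\psi(c\,\cdot)-\psi\|_\infty\,k^p .
\end{align*}
The $L^p$ norms of $k$ and $l$ are at most $4L\|\xi\|_p$ and $4L\|\eta\|_p$.
This gives (b), and with H\"older's inequality it gives (a). For (c), put
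$q=\lfloor c\rfloor$. Then $(D_c\xi)[0,1)\le\xi[0,1/q)$, and it remains to take
expectations in
$\sum_{i=0}^{q-1}\xi[\frac iq,\frac{i+1}q)^p\le\xi[0,1)^p$.
\end{proof}

A \emph{block with horizon $\Lambda$} is a nondecreasing, right-continuous
family $(\omega_t)_{1\le t\le\Lambda}$ of configurations with a common period.
Its \emph{local process at time $t$} is $\beta_t:=D_t\omega_t^*$.

\begin{statement}{Block lemma}
Let $\zeta$ be self-nested with intensity $1$, and let $q\ge1$ be an integer
with $\|\zeta\|_q<\infty$. Let $\F_0$ be a finite set of test functions of
orders at most $q$, let $0<\e<1$, and let $\Lambda>1$. There is a block with
horizon $\Lambda$ such that for all $t\in[1,\Lambda]$:
\begin{enumerate}
\item[(i)] $|\E F(\beta_t)-\E F(\zeta)|\le\e$ for $F\in\F_0$;
\item[(ii)] $\big|\|\beta_t\|_1-1\big|\le\e$;
\item[(iii)] $\|\beta_t\|_p^p\le\|\zeta\|_p^p+1$ for $p=1,\dots,q$.
\end{enumerate}
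\end{statement}

\begin{proof}
Choose $c\in(1,1+\e/2)$ so that $w_F(c')(\|\zeta\|_p^p+1)\le\e/2$ whenever
$1\le c'\le c$ and $F\in\F_0$ has order $p$. Let $t_i=c^i$, $0\le i\le r$, be
the powers of $c$ in $[1,\Lambda]$. Since $\zeta$ is self-nested,
$D_{1/t_i}\zeta\preceq D_{1/t_{i+1}}\zeta$. Gluing these couplings gives point
processes
\[
\eta_0\le\eta_1\le\dots\le\eta_r,\qquad
D_{t_i}\eta_i\overset{d}=\zeta .
\]

Let $\mathcal G$ consist of the functions $F-F(0)$ for $F\in\F_0$, and the
functions $\gamma\mapsto\gamma([0,1))^p$ for $p\le q$. There are $L$ and $C$
such that each $G\in\mathcal G$ depends only on the points in $(-L,L)$ and
satisfies $|G(\gamma)|\le C\gamma((-L,L))^q$. For $P>2L$ let $\eta_i^P$ be the
restriction of $\eta_i$ to $[0,P)$, and put
\[
I_{i,G}:=\frac1{P+2L}\int_{-L}^{P+L}G\big(D_{t_i}(\eta_i^P-u)\big)\,du ,
\]
where $\gamma-u$ is the translate of $\gamma$ by $-u$.

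As $t_i\ge1$, the integrand depends only on the points of $\eta^P_i$ in
$(u-L,u+L)$. For $L\le u\le P-L$ its mean is $\E G(\zeta)$. For every $u$ its
absolute value has mean at most $C\,\E\zeta((-L,L))^q$. So we can fix $P$ with
\[
|\E I_{i,G}-\E G(\zeta)|<\e/2\qquad\text{for all $i$ and $G$.}
\]
By the law of large numbers, there are finitely many realizations of
$(\eta_0^P,\dots,\eta_r^P)$, say $m$, over which the average of each $I_{i,G}$
is within $\e/2$ of $\E G(\zeta)$.

Translate the $k$th realization by $k(P+2L)$, add these translates, and extend
with period $m(P+2L)$. This defines $\omega_{t_0}\le\dots\le\omega_{t_r}$.
Consecutive realizations are separated by empty intervals of length $2L$, so
$\E G(\beta_{t_i})$ is exactly the average of $I_{i,G}$ over the realizations.
Hence
\[
|\E G(\beta_{t_i})-\E G(\zeta)|\le\e/2\qquad(G\in\mathcal G,\ 0\le i\le r).
\]
For $t_i\le t<ct_i$ put $\omega_t=\omega_{t_i}$, so that
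$\beta_t=D_{t/t_i}\beta_{t_i}$. Then (iii) follows from (c), and (i) follows
from (b) and the choice of $c$. Finally, (ii) holds because
$\|\beta_t\|_1=(t_i/t)\|\beta_{t_i}\|_1$.
\end{proof}

\section*{\S3 Proof of Theorem 1}

We shall also show that $\sup_N\|\xi_N\|_p<\infty$ for each order $p$ occurring
in $\F$. Given such a bound, $\E F(\xi_N)$ and $\E F(\zeta_j)$ are uniformly
Lipschitz in $\psi$ for the supremum norm, when the support of $\psi$ stays in a
fixed cube. By separability we may therefore assume that
$\F=\{F_1,F_2,\dots\}$, with repetitions allowed.

Let $q_j$ be the largest order among $F_1,\dots,F_j$. Apply the block lemma to
$\zeta_j$ with
\[
q=q_j,\qquad \F_0=\{F_1,\dots,F_j\},\qquad \e=2^{-j},\qquad
\Lambda=\Lambda_j:=2^{2^{j+1}} .
\]
Denote the block by $(\omega^j_t)$, its period by $P_j$, and its local processes
by $\beta_t^j$.

\subsection*{Sweeps}
Identify $\T$ with $[0,1)$. The construction has steps $n=0,1,2,\dots$, and step
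$n$ takes place at time $2^n$. The steps are grouped into consecutive stages
$j=1,2,\dots$. Stage $j$ consists of $m_j\ge1$ \emph{sweeps}, where $m_j$ is
chosen below. A sweep of stage $j$ is a run of $2^j$ steps which visit the arcs
\[
[i2^{-j},(i+1)2^{-j}),\qquad i=0,1,\dots,2^j-1,
\]
in this order. Write $E_n$ for the arc visited at step $n$, and $j(n)$ for the
stage of that step. Each point of $E_k$ is visited again at most $2^{j(k)+1}$
steps after step $k$.

At step $k$ we start a rescaled copy of block $j(k)$ on $E_k$, namely
\[
W^k_t:=D_{2^{-k}}\,\omega^{j(k)}_{t2^{-k}}
\qquad(2^k\le t\le2^k\Lambda_{j(k)}).
\]
It has period $2^{-k}P_{j(k)}$, and $D_t(W_t^k)^*$ has the law of
$\beta^{j(k)}_{t2^{-k}}$. This copy supplies the new points at each location
until that location is next visited. The horizon $\Lambda_{j(k)}$ is long enough
for this.

To be precise, for $k\le n$ put
\[
A_{k,n}:=E_k\setminus\bigcup_{k<i\le n}E_i .
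\]
This set is $E_k$, the right half of $E_k$, or empty. It is empty unless $k$
belongs to the sweep containing $n$ or to the preceding sweep. After the first
sweep, the nonempty sets $A_{k,n}$ partition $\T$ into arcs of length
$2^{-j(n)}$ or $2^{1-j(n)}$. For $2^n\le t<2^{n+1}$ and $i\ge1$ define
\begin{gather*}
Y_t:=\sum_{k\le n}W^k_t\big|_{A_{k,n}},\qquad
V_i:=\sum_{k<i}W^k_{2^i}\big|_{A_{k,i-1}\cap E_i},\\
Z_t:=Y_t+\sum_{1\le i\le n}V_i .
\end{gather*}
Thus $Y_t$ consists of the copies still running, and $V_i$ is the part stopped
at step $i$. The sum defining $V_i$ has at most one nonzero term, which comes
from the preceding sweep. The finite configurations $Z_t$ on $\T$ are
nondecreasing in $t$.

\subsection*{Choice of the $m_j$}
Fix $j\ge2$. Let $\mathcal G_j$ consist of $F_1,\dots,F_j$ and the functions
$\gamma\mapsto\gamma([0,1))^p$ for $p\le q_j$. These depend only on the points
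in some interval $(-L_j,L_j)$. Let $n_j$ be the first step of stage $j$, and put
\[
d_j:=2^{\,2^{j-1}-n_j}\max(P_{j-1},P_j,L_j).
\]
Every copy that is running or is stopped during stage $j$ has index
$k\ge n_j-2^{j-1}$, and hence has period at most $d_j$. Also $L_j/t\le d_j$
throughout the stage.

At time $t$, the number of points of such a copy in an interval of length $1/t$
is bounded in terms of blocks $j-1$ and $j$ alone. Moreover $Y_t$ is made of at
most $2^j$ pieces. So there is a constant $H_j$, independent of
$m_1,m_2,\dots$, with
\[
|G(D_t(\gamma-u))|\le H_j\qquad(G\in\mathcal G_j,\ u\in\R)
\]
whenever $t$ lies in stage $j$ and $\gamma$ is one of these copies, or $Y_t$, or
$V_i$ with $t=2^i$. Choose $m_{j-1}$, and hence $n_j$, so large that
\begin{equation}\label{late}
6H_jd_j\le2^{-j}/j .
\end{equation}

\subsection*{The running part}
Let $2^n\le t<2^{n+1}$, let $j=j(n)\ge2$, let $A=A_{k,n}$ be nonempty, and let
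$G\in\mathcal G_j$. We claim that
\begin{equation}\label{arc}
\Big|\int_AG\big(D_t(Y_t-u)\big)\,du-|A|\,\E G\big(\beta^{j(k)}_{t2^{-k}}\big)
\Big|\le6H_jd_j\le\frac{|A|}j .
\end{equation}
Replacing $Y_t$ by $W_t^k$ changes the integrand only within $d_j$ of the
endpoints of $A$. This costs at most $4H_jd_j$. The new integrand is periodic
with period at most $d_j$, so replacing it by its mean costs at most $2H_jd_j$.
Together with \eqref{late}, this proves \eqref{arc}.

Sum \eqref{arc} over the arcs, and recall that $j(k)\in\{j-1,j\}$. For $F\in\F$
of order $p$, parts (i) and (iii) of the block lemma give
\begin{equation}\label{run}
\E F(D_tY_t^*)\xrightarrow[t\to\infty]{}\ell(F),\qquad
\limsup_{t\to\infty}\|D_tY_t^*\|_p<\infty .
\end{equation}

Next take $G(\gamma)=\gamma([0,1))$ in \eqref{arc} and use (ii). The measure
$Y_t([u,u+1/t))\,du$ gives mass $(1+o(1))|A|$ to each arc $A$ of the partition,
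uniformly in $A$. The lengths of these arcs tend to $0$. Therefore $t^{-1}Y_t$
converges weakly to Lebesgue measure on $\T$.

\subsection*{The stopped part}
Let $p$ be an order occurring in $\F$. For large $i$, put $j=j(i)$ and write
$V_i=W^k_{2^i}|_{E_i}$. The function $u\mapsto V_i([u,u+2^{-i}))^p$ vanishes
unless $u$ is within $d_j$ of $E_i$. Comparing it with the periodic function
given by $W^k_{2^i}$, as above, we get
\[
\|D_{2^i}V_i^*\|_p^p\le|E_i|\big(\|\zeta_{j(k)}\|_p^p+1\big)+6H_jd_j .
\]
By \eqref{late} there is thus a constant $C_p$ with
$\|D_{2^i}V_i^*\|_p^p\le C_p|E_i|$ for all $i$. For $2^n\le t<2^{n+1}$,
Minkowski's inequality and (c) now give
\[
\Big\|D_t\Big(\sum_{1\le i\le n}V_i\Big)^*\Big\|_p
\le\sum_{1\le i\le n}\big(2^{i-n}C_p|E_i|\big)^{1/p}
\xrightarrow[n\to\infty]{}0,
\]
because $|E_i|\to0$. By (a), the statements \eqref{run} hold with $Z_t$ in place
of $Y_t$. Since $\|\cdot\|_1\le\|\cdot\|_p$, the stopped part has $o(t)$ points.
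So $t^{-1}Z_t$ also converges to Lebesgue measure, and in particular
$Z_t(\T)\sim t$.

\subsection*{The sequence}
List the points of the family $(Z_t)$ in order of appearance, with multiplicity
and with ties broken arbitrarily. Call the result $x_1,x_2,\dots$. As
$Z_t(\T)\sim t$, there are $s_N\sim N$ and $t_N\sim N$ such that, for large $N$,
\[
Z_{s_N}\le X_N\le Z_{t_N}.
\]
It follows that the sequence is uniformly distributed, and that
$\|\xi_N\|_p\le2\|D_{t_N}Z^*_{t_N}\|_p$ for large $N$. This is the moment bound
promised at the start.

Each $F\in\F$ is monotone, so $\E F(\xi_N)$ lies between
$\E F(D_NZ_{s_N}^*)$ and $\E F(D_NZ_{t_N}^*)$. By (b), both of these tend to
$\ell(F)$. \qed

\section*{\S4 Proofs of Theorems 2 and 4}

\begin{proof}[Proof of Theorem 2]
Suppose that $\xi_N\to\xi$ in law. Then $\xi$ is stationary and
$\|\xi\|_1\le1$. Let $c\ge1$ and $N'=\lfloor N/c\rfloor$. From $X_{N'}\le X_N$
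we get $D_{N/N'}\xi_{N'}\preceq\xi_N$. Letting $N\to\infty$ gives
$D_c\xi\preceq\xi$.

Conversely, let $\xi$ be self-nested with intensity $\lambda\le1$. Obtain
$\zeta_j$ by adding to $\xi$ an independent Poisson process of intensity
$(1-\lambda)/j$, with each Poisson point given multiplicity $j$. Then $\zeta_j$
is self-nested, has intensity $1$, and converges in law to $\xi$. Apply
Theorem~1 to the test functions $e^{-\int\psi\,d\gamma}$.
\end{proof}

The limit of $R_N$ need not be the pair correlation measure of the local limit,
since rare large clusters affect the former and not the latter. The next lemma
produces self-nested processes which retain these clusters.

\begin{statement}{Averaging lemma}
Suppose that a sequence in $\T$ has $\sup_N\|\xi_N\|_2<\infty$. Then there are
self-nested processes $\zeta_M$, $M\ge2$, of intensity $1$, such that
$\sup_M\|\zeta_M\|_2<\infty$ and, for all $\varphi\in C_c(\R)$,
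\[
\int\varphi\,dR_{\zeta_M}-\frac1{\log M}\int_1^M
\Big(\int\varphi\,dR_{\lfloor s\rfloor}\Big)\frac{ds}s
\ \xrightarrow[M\to\infty]{}\ 0 .
\]
\end{statement}

\begin{proof}
Let $C=\sup_N\|\xi_N\|_2$ and fix an integer $M\ge2$. For $s>0$ put
$\omega_s=X_{\min(\lfloor s\rfloor,M)}$, where $X_0=0$. Let $\theta$ and $U_k$,
$k\in\Z$, be independent and uniform on $[0,1)$. Put $s_k=M^{k+\theta}$ and
\[
\eta:=\sum_{k\in\Z}\eta^k,\qquad \eta^k:=D_{s_k}(\omega_{s_k}-U_k).
\]
The terms with $k<0$ vanish. By (c), $\|\eta^0\|_2\le C$, and for $k\ge1$
\[
\|\eta^k\|_2^2\le2C^2\,\E(M/s_k)\le\frac{2C^2M^{1-k}}{\log M}.
\]
So $\eta$ is a stationary point process, and
$\|\sum_{k\ge1}\eta^k\|_2\to0$ as $M\to\infty$. For $c\ge1$,
\[
D_c\eta\le\sum_{k\in\Z}D_{cs_k}(\omega_{cs_k}-U_k).
\]
The right side has the law of $\eta$, because $\theta+\log_Mc$ is uniform
modulo $1$. Thus $\eta$ is self-nested.

The variable $s_0$ has density $1/(s\log M)$ on $[1,M)$. Given $s_0=s$, the
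process $\eta^0$ has the law of $D_{s/\lfloor s\rfloor}\xi_{\lfloor s\rfloor}$.
Fix $0\le\chi\in C_c(\R)$ of integral $1$. For $\varphi\ge0$, apply (a) and (b)
to the test function with
\begin{equation}\label{pairtest}
\psi(x,y)=\chi(x)\varphi(y-x).
\end{equation}
This gives the asserted limit with $\eta$ in place of $\zeta_M$. The intensity
$\lambda_M$ of $\eta$ tends to $1$. By (b) again, we may take
$\zeta_M=D_{\lambda_M}\eta$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Suppose that $R_N\to R$ vaguely. By \eqref{second} the averaging lemma applies,
and it gives $R_{\zeta_M}\to R$.

Conversely, suppose that $R_{\zeta_j}\to R$ vaguely, with $\zeta_j$ self-nested
of intensity $1$. By \eqref{second}, $\sup_j\|\zeta_j\|_2<\infty$. Theorem 1,
applied to the test functions \eqref{pairtest}, gives a sequence with
$R_N\to R$.
\end{proof}

\section*{\S5 Gap laws and the proof of Theorem 3}

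For a nonempty finite configuration $Z$ on $\T$ with gaps $g_i$, put
\[
\Gamma(Z,t):=\frac1t\sum_i\delta_{tg_i}.
\]
Thus $\mu_N=\Gamma(X_N,N)$. The measure $\Gamma(Z,t)$ has first moment $1$, and
its total mass is the intensity of $D_tZ^*$. Moreover
\begin{equation}\label{void}
\Pp\big((D_tZ^*)[0,s]>0\big)=\sum_i\min(g_i,s/t)
=\int\min(x,s)\,\Gamma(Z,t)(dx).
\end{equation}

For $\varphi\in C_c(0,\infty)$ define
\[
\Phi(x):=x\int_x^\infty\frac{\varphi(y)}{y^2}\,dy,\qquad
K_\varphi(a,b):=\Phi(a)+\Phi(b)-\Phi(a+b).
\]
With $\Phi(0)=\Phi(\infty)=0$, the function $\Phi$ is continuous on
$[0,\infty]$. So $K_\varphi$ is continuous on $[0,\infty]^2$. Direct computation
gives
\[
\Phi(x)-x\Phi'(x)=\varphi(x),\qquad
K_\varphi(a,b)=\int\varphi\,d\mu_{a,b}\quad(0<a,b<\infty).
\]

The following is a deterministic, averaged form of the balance between splitting
and rescaling. For evolution equations of random splitting rules, see \cite{MP}.

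\begin{statement}{Balance lemma}
Let $(Z_t)_{t\ge1}$ be a nondecreasing, right-continuous family of nonempty
configurations on $\T$ with $Z_t(\T)=O(t)$. Insert the points appearing after
time $1$ one by one, in order of appearance. Suppose that the $n$th appears at
time $\tau_n$ and cuts a gap into pieces of lengths $a_n/\tau_n$ and
$b_n/\tau_n$. Then for $\varphi\in C_c(0,\infty)$, as $T\to\infty$,
\[
\int_1^T\Big(\int\varphi\,d\Gamma(Z_t,t)\Big)\frac{dt}t
=\sum_{\tau_n\le T}\frac{K_\varphi(a_n,b_n)}{\tau_n}+O(1).
\]
\end{statement}

\begin{proof}
The function $Q(t)=\int\Phi\,d\Gamma(Z_t,t)$ is bounded. Between insertions,
$Q'(t)=-t^{-1}\int\varphi\,d\Gamma(Z_t,t)$. The $n$th insertion changes $Q$ by
$K_\varphi(a_n,b_n)/\tau_n$. Add up these changes over $(1,T]$.
\end{proof}

\begin{statement}{Kakutani process lemma}
For $a,b>0$ there is a self-nested process $\kappa_{a,b}$ of intensity at most
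$1/h(a,b)$ such that
\[
\Pp(\kappa_{a,b}[0,s]>0)=\frac1{h(a,b)}\int\min(x,s)\,\mu_{a,b}(dx)
\qquad(s>0).
\]
\end{statement}

\begin{proof}
After a dilation we may assume that $a+b=1$. Start with one point on $\T$, and
divide each gap of length $g$ in the ratio $a:b$ at time $1/g$. For $t\ge1$, all
gaps of the resulting configuration $Z_t$ lie in $[\min(a,b)/t,\,1/t)$.

Let $\tau$ have density $1/(t\log T)$ on $[1,T]$, and put
\[
\kappa^T:=D_\tau Z_\tau^*,\qquad \Gamma^T:=\E\,\Gamma(Z_\tau,\tau).
\]
The measures $\Gamma^T$ are carried by $[\min(a,b),1]$ and have first moment
$1$. In the balance lemma every $(a_n,b_n)$ equals $(a,b)$, so every limit point
of $\Gamma^T$ as $T\to\infty$ is a multiple of $\mu_{a,b}$. Comparing first
moments gives
\[
\Gamma^T\to\mu_{a,b}/h(a,b).
\]

Let $\kappa_{a,b}$ be a limit point in law of $\kappa^T$. The intensity of
$\kappa^T$ is the mass of $\Gamma^T$, which gives the intensity bound. The
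formula follows from \eqref{void}. Finally, for $c\ge1$ we have
$D_c\kappa^T\preceq D_{c\tau}Z_{c\tau}^*$, and the total variation distance
between the laws of $\tau$ and $c\tau$ tends to $0$. So $\kappa_{a,b}$ is
self-nested.
\end{proof}

\begin{proof}[Proof of Theorem 3]
\emph{Necessity.} Suppose that $\mu_N\to\mu$. Each $\mu_N$ has mean $1$, so
$\mu$ has mean at most $1$. Apply the balance lemma to
$Z_t=X_{\lfloor t\rfloor}$, for which $\tau_n=n+1$. Let $\bar\pi$ be a limit
point, as $T\to\infty$, of the measures
\[
\frac1{\log T}\sum_{\tau_n\le T}\frac1{\tau_n}\,\delta_{(a_n,b_n)}
\]
on the compact space $[0,\infty]^2$. It is a probability measure, and
\[
\int\varphi\,d\mu=\int K_\varphi\,d\bar\pi\qquad(\varphi\in C_c(0,\infty)).
\]
Now $K_\varphi(a,b)=0$ if $a=0$, if $b=0$, or if $a=b=\infty$. For
$0<a<\infty$,
\[
K_\varphi(a,\infty)=K_\varphi(\infty,a)=\int_a^\infty\varphi(x)\,ax^{-2}\,dx .
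\]
The measure $ax^{-2}\,dx$ on $(a,\infty)$ has infinite mean, whereas $\mu$ has
finite mean. So $\bar\pi$ gives no mass to the points $(a,\infty)$ and
$(\infty,a)$ with $0<a<\infty$. Let $\pi$ be the restriction of $\bar\pi$ to
$(0,\infty)^2$. Then \eqref{mix} holds on $(0,\infty)$. It holds at $0$ because
both sides have total mass $1$.

\emph{Sufficiency.} Let $\mu$ be given by \eqref{mix}, with mean
$\int h\,d\pi\le1$. Choose finitely supported measures $\pi_j\to\pi$ weakly on
$(0,\infty)^2$, with $|\pi_j|\le1$ and $\int h\,d\pi_j\le1$. To obtain these,
restrict $\pi$ to a large compact square, cut the square into small cells, and
move the mass of each cell to a point of its closure where $h$ is least.

Let $\eta_j$ be the process which is $\kappa_{a,b}$ with probability
$h(a,b)\,\pi_j\{(a,b)\}$ and is empty with the remaining probability. It is
self-nested, its intensity is at most $|\pi_j|\le1$, and
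\[
\Pp(\eta_j[0,s]>0)=\iint\min(x,s)\,\mu_{a,b}(dx)\,\pi_j(da,db).
\]
The inner integral is bounded and continuous in $(a,b)$, so the right side
tends to $\int\min(x,s)\,\mu(dx)$.

Let $\xi$ be a limit point in law of $(\eta_j)$. By Theorem 2 it is the local
limit of a sequence. For that sequence, \eqref{void} gives
\[
\int\min(x,s)\,\mu_N(dx)\longrightarrow\int\min(x,s)\,\mu(dx)\qquad(s>0).
\]
The $\mu_N$ are tight. These integrals determine a probability measure on
$[0,\infty)$, since their right derivative in $s$ is the mass of $(s,\infty)$.
Hence $\mu_N\to\mu$.
\end{proof}

\section*{\S6 New examples of pair correlations}

\subsection*{Random matrix statistics}
We use a theorem of Goldman \cite{Gol} and Lyons \cite{Lyo}. If
$0\le K_1\le K_2\le I$ are locally trace class operators on $L^2(\R)$, then the
associated determinantal processes satisfy $\xi^{K_1}\preceq\xi^{K_2}$.

\begin{statement}{Sine kernel proposition}
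There is a uniformly distributed sequence in $\T$ whose local limit is the sine
process and whose $p$-point correlation measures converge vaguely, for every
$p$, to
\[
\det\Big(\frac{\sin\pi(y_i-y_j)}{\pi(y_i-y_j)}\Big)_{i,j\le p}\,
dy_1\cdots dy_p .
\]
In particular, its pair correlation function is
$\int_{-s}^s\big(1-(\frac{\sin\pi u}{\pi u})^2\big)\,du$.
\end{statement}

\begin{proof}
The sine process $\zeta$ is determinantal. Its operator is the orthogonal
projection onto the functions with Fourier transform supported in
$[-\frac12,\frac12]$. The operator of $D_c\zeta$ is the projection corresponding
to $[-\frac1{2c},\frac1{2c}]$. So $\zeta$ is self-nested. It has intensity $1$,
and $\|\zeta\|_p<\infty$ for all $p$ because its correlation functions are
bounded. Apply Theorem 1 with $\zeta_j=\zeta$ and all test functions.
\end{proof}

\subsection*{Behaviour at the origin}

\begin{statement}{Germ proposition}
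Let $g\ge0$ be integrable on some interval $(0,\delta_0)$, with $s^2g(s)$
nondecreasing there. Then some sequence has a pair correlation function which
equals $2\int_0^sg$ for all sufficiently small $s$.
\end{statement}

\begin{proof}
We may take $G(s)=s^2g(s)$ to be right-continuous. Integrability of $g$ gives
$G(0+)=0$. For small $\delta$ put $\nu(da)=a^{-1}dG(a)$ on $(0,\delta]$. By
Fubini's theorem and the monotonicity of $G$,
\[
|\nu|=\delta g(\delta)+\int_0^\delta g\le2\int_0^{2\delta}g .
\]
Fix $\delta\le\frac14$ with $|\nu|<\frac12$.

Build a random sequence from one initial point as follows, making all choices
independently. When $n$ points are present, select a longest gap. With
probability $|\nu|/(1-|\nu|)$, insert two \emph{twin} points placed
symmetrically about its midpoint, at distance $a/n$ from each other, where $a$
has law $\nu/|\nu|$. Otherwise insert the midpoint. By the strong law of large
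numbers, almost surely
\[
\frac1N\sum_{\text{twin insertions with }n\le N}\delta_{(n/N,\,a)}
\longrightarrow dt\times\nu\quad\text{on }[0,1]\times[0,\delta].
\]
Fix such an outcome.

The selected gap has length at least $1/n$. So the new points are at distance at
least $3/(8n)$ from the $n$ earlier ones, and only twins contribute to $R_N$ on
$(-\frac38,\frac38)$. For even $\varphi\in C_c(-\frac38,\frac38)$ it follows
that
\begin{align*}
\int\varphi\,dR_N&\longrightarrow2\int\!\!\int_0^1\varphi(a/t)\,dt\,\nu(da)\\
&=2\int_0^\infty\varphi(s)\,\frac{G(\min(s,\delta))}{s^2}\,ds .
\end{align*}
In particular $R_N[-\frac14,\frac14]$ is bounded. Hence so is
$\E\,\xi_N([0,\frac14))^2$, and therefore so is $\|\xi_N\|_2$.

Apply the averaging lemma, and let $R$ be a vague limit point of $R_{\zeta_M}$
as $M\to\infty$. Then $R$ has density $g(|s|)$ on $[-\delta,\delta]$, and
Theorem~4 applies to $R$.
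\end{proof}

\subsection*{A neighbourhood of the Poisson case}
For a smooth density $g$, the regularity proposition says that
$g(s)+\frac s2g'(s)\ge0$. In the Poisson case this expression equals $1$. When
it is close to $1$ there is no further constraint.

\begin{statement}{Poisson neighbourhood proposition}
Let $g\in C^1[0,\infty)$ satisfy
\[
\Big|g(s)+\frac s2g'(s)-1\Big|\le\frac1{128(1+s)^2}\qquad(s\ge0).
\]
Then $2\int_0^sg$ is the pair correlation function of a sequence in $\T$.
\end{statement}

\begin{proof}
Put $v(s)=g(s)+\frac s2g'(s)-1$. Then
\begin{equation}\label{inv}
g(s)=1+\int_0^12t\,v(ts)\,dt .
\end{equation}
We construct a point process $\Pi$ of intensity $1$ on $\R\times(0,\infty)$
whose law is invariant under horizontal translations and under the maps
$(x,t)\mapsto(cx,t/c)$. Let $\zeta$ be the projection to $\R$ of the points with
$t\le1$. It is stationary with intensity $1$. It is self-nested, because
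$D_c\zeta$ has the law of the projection of the points with $t\le1/c$.

\emph{The cells.} Let $\theta$ be uniform on $[0,1)$. Cut the half-plane into
the strips $\R\times[\tau,2\tau)$, where $\tau=2^{k+\theta}$ and $k\in\Z$. In
each strip, independently, do the following.
\begin{itemize}
\item Cut the strip into rectangles of width $1/(4\tau)$, indexed by $\Z$.
\item Choose $m\ge0$ with probability $p_m=\frac1{(m+1)(m+2)}$.
\item If $m=0$, match each rectangle with itself. If $m\ge1$, match rectangles
$i$ and $i+m$ whenever $i\bmod2m$ lies in $[0,m)$.
\item Translate this periodic pattern by a uniform point of a period.
\end{itemize}
A \emph{cell} is the union of two matched rectangles. Its area is at most
$\frac12$.

Put $\Delta(u)=(1-|u|)_+$. Two points of a given strip, at horizontal distance
$d$, lie in matched rectangles with probability $w(4\tau d)$, where
\[
w(u)=p_0\Delta(u)+\tfrac12\sum_{m\ge1}p_m\Delta(u-m)\ \ge\ \frac1{2(u+3)^2}.
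\]
Let $\rho=\int_{1/2}^1(1+\log_2u)\,du=1-\frac1{2\log2}>\frac14$. For $z=(x,t)$
and $z'=(x',t')$ write $d=|x-x'|$, and define
\[
H(z,z')=\frac{v(\max(t,t')\,d)}{\rho\,w(4\tau d)}
\]
if $z$ and $z'$ lie in matched rectangles. Otherwise put $H(z,z')=0$. Since
$\max(t,t')\ge\tau$ and $2(4\tau d+3)^2\le32(1+\tau d)^2$, we have $|H|\le1$.

\emph{The points.} Given the cells, place at most two points in each cell $C$,
independently for different cells:
\begin{itemize}
\item two points $(z,z')$, with density $\frac12(1+H(z,z'))$ on $C^2$;
\item one point $z$, with density $1-\int_C(1+H(z,z'))\,dz'$ on $C$;
\item no point, with the remaining probability.
\end{itemize}
These densities are nonnegative, and their total mass is at most the area of
$C$. Given the cells, the resulting process $\Pi$ has intensity $1$ and second
factorial moment density $1+H$. The construction has the required invariances.

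Two times $t,t'$ lie in the same strip with probability
$(1-|\log_2(t/t')|)_+$. So the unconditional second factorial moment density of
$\Pi$ is
\[
1+\rho^{-1}v(\max(t,t')\,d)\,\big(1-|\log_2(t/t')|\big)_+ .
\]
By the definition of $\rho$ and \eqref{inv}, its integral over $t,t'\in(0,1]$
is $g(d)$. Thus $R_\zeta(ds)=g(|s|)\,ds$, and Theorem 4 applies.
\end{proof}

\end{document}
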